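\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DP}{D_{\mathrm{Poin}}}
\newcommand{\DL}{D_{\mathrm{Poin}}^{\mathrm{Lin}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Level}{Level}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Spectral Gap of Generalized Orlicz Balls\\ by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

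\begin{document}
\maketitle

\begin{abstract}
Why should the convex body
\[
K = \{x \in \Real^n \; ; \; \sum_{i=1}^n V_i(x_i) \leq E\}
\]
inherit the spectral gap of the log-concave product measure $\exp(-\sum_i V_i(x_i))\,dx$? Kolesnikov and Milman proved that it does, for suitable levels $E$ and up to the logarithm of a growth parameter of the $V_i$, and so verified the Kannan--Lov\'asz--Simonovits conjecture for a large class of non-symmetric bodies. Their argument moves concentration through two auxiliary measures by three different methods. We show that one application of the divergence theorem, followed by the Cauchy--Schwarz inequality, replaces all three. This gives a short proof of their main theorem in its full generality, with slightly fewer hypotheses. The recent solutions of the general conjecture are not used.
\end{abstract}

\section{Introduction}

\subsection{The Kannan--Lov\'asz--Simonovits Problem}

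Let $\nu$ be a probability measure on Euclidean space $(\Real^n,\abs{\cdot})$ with finite second moments. Its Poincar\'e constant $\DP(\nu)$ is the least $D$ such that:
\[
\Var_\nu(f) \leq D^2 \int \abs{\nabla f}^2 d\nu \quad \text{for every Lipschitz } f : \Real^n \to \Real .
\]
Requiring this only of linear $f$ defines a constant $\DL(\nu) \leq \DP(\nu)$. For a convex body $K$, let $\lambda_K$ be the uniform probability measure on $K$. In its analytic form, the conjecture of Kannan, Lov\'asz and Simonovits (KLS) \cite{KLS} states that:
\begin{equation} \label{eq:KLS}
\DP(\lambda_K) \leq C \, \DL(\lambda_K) .
\end{equation}
Throughout, $C$ stands for a positive universal constant whose value may vary between occurrences. We write $s \wedge t = \min(s,t)$ and $t_+ = \max(t,0)$.

\subsection{Previously Known Results}

For a long time (\ref{eq:KLS}) was known mainly for highly symmetric bodies. Sodin \cite{Sodin} and Lata{\l}a--Wojtaszczyk \cite{LW} proved it for $\ell_p^n$ balls, and Klartag \cite{Klartag} proved it up to a factor $\log(1+n)$ for unconditional bodies. The theorem of Kolesnikov and Milman \cite{KM}, which is our subject, requires no symmetry. Barthe and Wolff \cite{BW} later complemented it by studying the range of levels to which it applies. Bonnefont and Joulin \cite{BJ} obtained explicit spectral-gap estimates for the same type of bodies under other hypotheses.

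In 2026 the conjecture was proved for unconditional bodies by Mikulincer--Zadik \cite{MZ}, and then in general by Bizeul--Klartag--Lehec \cite{BKL}, Song--Zhang \cite{SZ} and Balasubramanian--Kasiviswanathan \cite{BK}. A short proof has since been presented by E.~Milman \cite{MilmanKLS}. The general theorem implies the estimate (\ref{eq:intro}) below, even without its logarithmic factor, and so provides a second route to it. That route is considerably deeper: the argument in \cite{MilmanKLS} uses the existence and regularity of moment maps, Bochner formulas for the associated Hessian metric, a matrix-valued Kato inequality, and an extremal problem for matrix fields. Our aim is an elementary proof of the theorem of \cite{KM}.

\subsection{Generalized Orlicz Balls}

Following \cite{KM}, a generalized Orlicz ball is a convex body of the form:
\[
K_E := \set{x \in \Real^n \; ; \; V(x) \leq E} ~,~ V(x) := \sum_{i=1}^n V_i(x_i) ,
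\]
where the functions $V_i : \Real \to \Real$ are convex, and not necessarily even. We assume that each $\mu_i := e^{-V_i(y)} dy$ is a probability measure, and set:
\[
\mu := \mu_1 \otimes \cdots \otimes \mu_n = e^{-V(x)} dx ~,~ E_V := 1 + \int V d\mu .
\]
A convex function $V$ with $e^{-V}$ integrable grows at least linearly at infinity. Hence it attains its minimum, its sublevel sets are compact, and $e^{-V} dx$ has moments of all orders.

\subsection{Simplified Main Result}

We begin with the version of the theorem which is easiest to state. The general one is Theorem \ref{thm:main}.

\begin{thm}[Kolesnikov--Milman {\cite[Theorem 1.1]{KM}}] \label{thm:intro}
Suppose that for every $i$, $\min V_i = 0$ and $\mu_i$ has mean zero. Let:
\[
A^{(2)} := \brac{\frac{1}{n} \sum_{i=1}^n \int \brac{y V_i'(y)}^2 d\mu_i(y)}^{1/2} ,
\]
which may be infinite. Then $E_V \leq n+1$, and the body $K = K_{E_V}$ satisfies $1/C \leq \Vol(K)^{1/n} \leq C$ and:
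\begin{equation} \label{eq:intro}
\DP(\lambda_K) \leq C \log(e + A^{(2)} \wedge n) \, \DL(\lambda_K) .
\end{equation}
\end{thm}

\subsection{Method of Proof}

We keep the overall plan of \cite{KM}. Lipschitz functions concentrate under the product measure $\mu$. One shows that they also concentrate under $\lambda_{K_E}$, and concludes by E.~Milman's equivalence between concentration and spectral gap for log-concave measures \cite{Milman09}. The difficulty is in the middle step, since the density $d\lambda_{K_E}/d\mu$ can be of order $\sqrt{n}$ on most of $K_E$. It is also an insight of \cite{KM} that this step is governed by the fluctuations of $\scalar{\nabla V(x),x}$ about its mean $n$.

In \cite{KM}, concentration passes from $\mu$ to a linearized measure on an annulus, then to the cone measure on $\partial K_E$, and then to $\lambda_{K_E}$. This takes a one-sided Hoeffding inequality together with an $L^p$ transference principle, a Wasserstein estimate, and a Hardy-type inequality. Instead, we integrate the divergence of the vector field:
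\[
g(x) \brac{e^{-V(x)} - e^{-E}}_+ \, x .
\]
The constant $e^{-E}$ produces the integral of $g$ against $\lambda_{K_E}$, and every other term is bounded by an integral against $\mu$. Only the variance of $\scalar{\nabla V(x),x}$ is then needed. The logarithm in (\ref{eq:intro}) comes from taking $g$ to be the part of a Lipschitz function which exceeds a threshold.

The closest earlier argument is the proof of the Hardy-type inequality in \cite[Lemma 5.4]{KM} (see also \cite{KMHardy}), which integrates the divergence of $g(x)\,x$ over the body. What we add is the weight $(e^{-V} - e^{-E})_+$, which removes the boundary term and brings in $\mu$ at the same time. The resulting identity is akin to the integration-by-parts formulas for conditional expectations in Malliavin calculus (e.g.\ \cite{FLLL}).

No statement from \cite{KM} is used. Apart from the theorem of \cite{Milman09}, we rely on four classical facts, each stated where it is needed: tensorization of the Poincar\'e inequality, the exponential integrability which that inequality implies, the Brunn--Minkowski inequality, and the maximal entropy of Gaussian measures.

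Section \ref{sec:results} states the general theorem, and Section \ref{sec:transfer} contains the main argument. Section \ref{sec:properties} supplies the elementary facts about $\mu$ and $K_E$, and Section \ref{sec:proof} concludes.

\section{Statement of Results} \label{sec:results}

Let $V_i$, $V$, $\mu$, $K_E$ and $E_V$ be as above, and denote by $b_\mu$ and $b_E$ the barycenters of $\mu$ and $\lambda_{K_E}$. For $b \in \Real^n$, set:
\[
A^{(2)}(b) := \brac{\frac{1}{n} \sum_{i=1}^n \int \brac{(y-b_i) V_i'(y)}^2 d\mu_i(y)}^{1/2} \in [0,\infty] .
\]
The admissible levels are the same as in \cite{KM}:
\[
p(E) := e^{-E} \Vol(K_E) ~,~ \Level(V) := \set{E \geq 0 \; ; \; p(E) \geq \frac{1}{e} \frac{n^n e^{-n}}{n!}} .
\]
Recall Stirling's bounds $\sqrt{2\pi n} \leq n! \, e^n / n^n \leq e \sqrt{n}$. Since $e^2 < 8$, the upper one gives:
\begin{equation} \label{eq:level}
p(E) \geq \frac{1}{8\sqrt{n}} \quad \forall E \in \Level(V) .
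\end{equation}

\begin{thm}[Main Theorem] \label{thm:main}
Let $m_i := \min V_i$, assume that $\sum_{i=1}^n m_i = 0$, and set $M := \max_i e^{m_i} \geq 1$. Then $E_V \leq n+1$ and $E_V \in \Level(V)$. Moreover, for every $E \in \Level(V)$:
\begin{enumerate}
\item $\frac{1}{8} \leq \Vol(K_E)^{1/n} \leq 32$.
\item For every $b \in \Real^n$:
\begin{equation} \label{eq:additive}
\DP(\lambda_{K_E}) \leq C \brac{M \log\brac{e + A^{(2)}(b) \wedge \sqrt{n}} + \frac{\abs{b-b_\mu} \wedge \abs{b-b_E}}{\sqrt{n}}} .
\end{equation}
\item For the choice $b = b_\mu$:
\begin{equation} \label{eq:multiplicative}
\DP(\lambda_{K_E}) \leq C M \log\brac{e + A^{(2)}(b_\mu) \wedge \sqrt{n}} \DL(\lambda_{K_E}) .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:intro} is the case $M = 1$, $b_\mu = 0$, $E = E_V$. The Main Theorem of \cite{KM} (Theorem 2.4 there) is (\ref{eq:multiplicative}) with the larger logarithm $\log(e + A^{(2)}(b_\mu) M)$, for those $E \in \Level(V)$ for which $b_\mu$ is interior to $K_E$. The Main Technical Theorem and its corollary \cite[Theorem 2.1, Corollary 2.2]{KM} involve a parameter $A^{(\infty,2)}(b) \geq A^{(2)}(b)$, which also controls the negative part of $(y-b_i)V_i'(y)$ in $L^\infty$. Both follow from (\ref{eq:additive}); for the former, take $b=0$ and use $\abs{b_E} \leq \int \abs{x} d\lambda_{K_E}$. Thus neither the $L^\infty$ condition nor the condition $b \in \mathrm{int}(K_E)$ is needed.
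\end{rem}

\section{Transferring Concentration: From a Measure Directly to its Level Set} \label{sec:transfer}

The product structure plays no role in this section. Let $V : \Real^n \to \Real$ be any convex function such that $\mu = e^{-V} dx$ is a probability measure. Fix $b \in \Real^n$ and a level $E$ with $p(E) > 0$, write $K = K_E$, and define almost everywhere:
\[
H_b(x) := n - \scalar{\nabla V(x), x-b} .
\]
Since $e^{-V} \geq e^{-E}$ on $K$, we have the trivial comparison of measures:
\begin{equation} \label{eq:trivial}
p(E) \, \lambda_K \leq \mu .
\end{equation}
Under (\ref{eq:level}) this loses a factor of $\sqrt{n}$. The following identity recovers it.

\subsection{An Integration by Parts}

\begin{lem} \label{lem:identity}
For every Lipschitz function $g : \Real^n \to \Real$:
\begin{equation} \label{eq:identity}
n \, p(E) \int g \, d\lambda_K = \int_K \scalar{\nabla g, x-b} \brac{e^{-V} - e^{-E}} dx + \int_K g H_b \, d\mu .
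\end{equation}
\end{lem}
\begin{proof}
The function $V$ is locally Lipschitz and $K$ is compact, so the vector field
\[
\xi(x) := g(x) \brac{e^{-V(x)} - e^{-E}}_+ (x-b)
\]
is Lipschitz and compactly supported. Therefore $\int_{\Real^n} \dv \xi \, dx = 0$. Now $\xi$ vanishes outside $K$, the boundary of the convex set $K$ has measure zero, and almost everywhere in its interior:
\[
\dv \xi = \scalar{\nabla g, x-b} \brac{e^{-V} - e^{-E}} + g H_b \, e^{-V} - n g \, e^{-E} .
\]
Integrating over $K$ gives (\ref{eq:identity}).
\end{proof}

\subsection{Concentration on the Level Set}

We use the following theorem of Gromov and V.~Milman \cite{GM}, with the constant provided by Bobkov and Ledoux \cite{BL}. If $D = \DP(\mu) < \infty$ and $f$ is $1$-Lipschitz with $\int f d\mu = 0$, then $\int e^{f/D} d\mu \leq 3$. Applied to $f$ and $-f$, this gives:
\begin{equation} \label{eq:GM}
\int e^{\abs{f}/D} d\mu \leq 6 .
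\end{equation}

\begin{prop} \label{prop:transfer}
Assume that $p(E) \geq 1/(8\sqrt{n})$, that $D := \DP(\mu) < \infty$, and that $\norm{H_b}_{L^2(\mu)} \leq A \sqrt{n}$ for some $A \in [1,\infty]$. Then every $1$-Lipschitz function $f$ with $\int f d\mu = 0$ satisfies:
\[
\int \abs{f} d\lambda_K \leq D \brac{2 \log(A \wedge \sqrt{n}) + 28} + 8 \frac{\abs{b-b_\mu}}{\sqrt{n}} .
\]
\end{prop}
\begin{proof}
Set $a := A \wedge \sqrt{n} \geq 1$. We claim that for every $1$-Lipschitz $g \geq 0$:
\begin{equation} \label{eq:claim}
\int g \, d\lambda_K \leq 8 \brac{D + \frac{\abs{b-b_\mu}}{\sqrt{n}} + a \norm{g}_{L^2(\mu)}} .
\end{equation}
If $a = \sqrt{n}$, this follows from (\ref{eq:trivial}). If $a = A$, we use (\ref{eq:identity}). As $\abs{\nabla g} \leq 1$ and $0 \leq e^{-V} - e^{-E} \leq e^{-V}$ on $K$, the Cauchy--Schwarz inequality yields:
\[
\frac{\sqrt{n}}{8} \int g \, d\lambda_K \leq \int \abs{x-b} d\mu + A \sqrt{n} \norm{g}_{L^2(\mu)} .
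\]
Each coordinate has variance at most $D^2$ under $\mu$, so $\int \abs{x-b} d\mu \leq \sqrt{n} D + \abs{b-b_\mu}$. This proves (\ref{eq:claim}).

Now take $g := (\abs{f} - r)_+$ with $r := 2 D \log a$. The inequality $(t_+)^2 \leq e^t$ and (\ref{eq:GM}) give:
\[
\norm{g}_{L^2(\mu)}^2 \leq D^2 \int e^{(\abs{f}-r)/D} d\mu \leq \frac{6 D^2}{a^2} .
\]
Insert this into (\ref{eq:claim}), and use $\abs{f} \leq r + g$ and $8(1+\sqrt{6}) < 28$.
\end{proof}

\section{Properties of $\mu$ and of the Level Set $K_E$} \label{sec:properties}

We return to the setting of Theorem \ref{thm:main}. Write $W_i := V_i - m_i \geq 0$, so that $V(x) = \sum_{i=1}^n W_i(x_i)$, and let $X = (X_1,\ldots,X_n)$ have law $\mu$.

\subsection{The One-Dimensional Factors}

Estimates of the following kind are well known (see \cite{Bobkov} for the Poincar\'e constant, and \cite{FMW} for sharp bounds on the fluctuations of $V(X)$). Both parts follow from the same tail bound.

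\begin{lem} \label{lem:1D}
For every $i$, we have $\mu_i\set{W_i \geq t} \leq e^{-t}$ for all $t > 0$, and $\DP(\mu_i) \leq 2 e^{m_i}$.
\end{lem}
\begin{proof}
Translate so that $W_i(0) = 0$. By convexity, $W_i(y+s) \geq W_i(y) + W_i(s)$ for $y,s \geq 0$. Exponentiating and integrating in $s$:
\begin{equation} \label{eq:tail}
\mu_i([y,\infty)) \leq e^{-W_i(y)} \mu_i([0,\infty)) \quad \forall y \geq 0 .
\end{equation}
The mirror image of this bound holds for $y \leq 0$. Adding the two bounds at the two solutions of $W_i(y) = t$ proves the first assertion.

Let $u$ be Lipschitz with $u(0) = 0$. By Fubini's theorem, (\ref{eq:tail}), and the identity $e^{-W_i} dy = e^{m_i} d\mu_i$:
\[
\int_0^\infty u^2 d\mu_i \leq \int_0^\infty 2 \abs{u(y) u'(y)} \mu_i([y,\infty)) \, dy \leq 2 e^{m_i} \int_0^\infty \abs{u u'} d\mu_i .
\]
Adding the same estimate on $(-\infty,0]$ and applying Cauchy--Schwarz, we get $\norm{u}_{L^2(\mu_i)} \leq 2 e^{m_i} \norm{u'}_{L^2(\mu_i)}$. The second assertion follows, since $\Var_{\mu_i}(f) \leq \norm{f - f(0)}^2_{L^2(\mu_i)}$.
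\end{proof}

The Poincar\'e constant of a product measure is the largest of the constants of its factors (see e.g.\ \cite{Ledoux}). Hence:
\begin{equation} \label{eq:tensor}
\DP(\mu) \leq 2M .
\end{equation}
The lemma also says that $W_i(X_i)$ is stochastically dominated by a standard exponential variable. Thus $\E W_i(X_i) \leq 1$, $\E W_i(X_i)^2 \leq 2$ and $\E e^{W_i(X_i)/2} \leq 2$, and by independence:
\begin{equation} \label{eq:moments}
\E V(X) \leq n ~,~ \Var V(X) \leq 2n ~,~ \int e^{-V/2} dx = \E e^{V(X)/2} \leq 2^n .
\end{equation}

\subsection{The Level $E_V$ and the Size of $K_E$}

We use twice that Gaussian measures maximize entropy \cite[Chapter 8]{CT}: if $\rho$ is a bounded probability density on $\Real^k$ under which every coordinate has variance at most $s^2$, then:
\begin{equation} \label{eq:entropy}
-\int \rho \log \rho \leq \frac{k}{2} \log(2 \pi e s^2) .
\end{equation}
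The observation that $p$ is a log-concave probability density with mean $E_V$ comes from \cite[Section 4]{KM}, and is reproved below.

\begin{lem} \label{lem:EV}
$E_V \leq n+1$ and $E_V \in \Level(V)$.
\end{lem}
\begin{proof}
The first assertion is contained in (\ref{eq:moments}). Let $U := V(X) + T$, where $T$ is a standard exponential variable independent of $X$. Then $\E U = E_V$, $\Var U \leq 2n+1$, and the density of $U$ at $t$ is:
\[
\int_{\set{V \leq t}} e^{-(t - V(x))} e^{-V(x)} dx = p(t) \leq 1 .
\]
For $t_0,t_1 \geq 0$ and $s \in (0,1)$, convexity of $V$ gives $K_{(1-s)t_0 + s t_1} \supset (1-s) K_{t_0} + s K_{t_1}$. By the Brunn--Minkowski inequality, the latter set has volume at least $\Vol(K_{t_0})^{1-s} \Vol(K_{t_1})^s$, so $\log p$ is concave. Jensen's inequality and (\ref{eq:entropy}) now yield:
\[
p(E_V) \geq \exp\brac{\E \log p(U)} \geq \frac{1}{\sqrt{2 \pi e (2n+1)}} .
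\]
If $n \geq 2$ then $2n+1 \leq e n$, so the right-hand side is at least $\frac{1}{e \sqrt{2\pi n}} \geq \frac{1}{e} \frac{n^n e^{-n}}{n!}$ by Stirling's lower bound. If $n=1$, it exceeds the required value $e^{-2}$ because $6\pi < e^3$.
\end{proof}

\begin{lem} \label{lem:size}
For every $E \in \Level(V)$, we have $\frac18 \leq \Vol(K_E)^{1/n} \leq 32$ and $\DL(\lambda_{K_E}) \geq 1/(8\sqrt{2\pi e})$.
\end{lem}
\begin{proof}
Since $E \geq 0$, (\ref{eq:level}) gives $\Vol(K_E) \geq p(E) \geq 8^{-n}$. On the other hand, by (\ref{eq:moments}):
\[
p(E) \Vol(K_E) = \brac{e^{-E/2} \Vol(K_E)}^2 \leq \brac{\int e^{-V/2} dx}^2 \leq 4^n ,
\]
so $\Vol(K_E) \leq 32^n$. Finally, (\ref{eq:entropy}) applied to the density of $\lambda_{K_E}$ reads $\Vol(K_E)^{1/n} \leq \sqrt{2\pi e} \, \DL(\lambda_{K_E})$.
\end{proof}

\section{Putting Everything Together} \label{sec:proof}

As in \cite{KM}, the last step is the following general result, which we need only for convex bodies.

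\begin{thm}[E.~Milman \cite{Milman09}] \label{thm:Milman}
For every convex body $K \subset \Real^n$:
\[
\DP(\lambda_K) \leq C \sup_f \inf_{t \in \Real} \int \abs{f-t} d\lambda_K ,
\]
where the supremum is over all $1$-Lipschitz functions $f : \Real^n \to \Real$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemmas \ref{lem:EV} and \ref{lem:size}, only (\ref{eq:additive}) and (\ref{eq:multiplicative}) remain. Fix $E \in \Level(V)$ and $b \in \Real^n$, and set $A := A^{(2)}(b)$. We have:
\[
H_b(X) = \sum_{i=1}^n (1 - Y_i) ~,~ Y_i := (X_i - b_i) V_i'(X_i) .
\]
The $Y_i$ are independent. Integrating by parts, $\E Y_i = \int e^{-V_i} dy = 1$, where the boundary terms vanish because $V_i$ grows at least linearly. If $A < \infty$, it follows that:
\[
\norm{H_b}_{L^2(\mu)}^2 = \sum_{i=1}^n (\E Y_i^2 - 1) = n (A^2 - 1) .
\]
Hence $A \geq 1$ and $\norm{H_b}_{L^2(\mu)} \leq A \sqrt{n}$, and both inequalities are trivial if $A = \infty$. Together with (\ref{eq:level}) and (\ref{eq:tensor}), this verifies the hypotheses of Proposition \ref{prop:transfer}. Choosing $t = \int f d\mu$ in Theorem \ref{thm:Milman}, we conclude that:
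\begin{equation} \label{eq:final}
\DP(\lambda_{K_E}) \leq C \brac{M \log\brac{e + A \wedge \sqrt{n}} + \frac{\abs{b-b_\mu}}{\sqrt{n}}} .
\end{equation}
Taking $b = b_\mu$ and using the lower bound on $\DL(\lambda_{K_E})$ from Lemma \ref{lem:size} proves (\ref{eq:multiplicative}), and with it Theorem \ref{thm:intro}.

For (\ref{eq:additive}), we must check that $b_\mu$ may be replaced by $b_E$ in (\ref{eq:final}). By (\ref{eq:trivial}), (\ref{eq:level}) and (\ref{eq:tensor}), every unit vector $\theta$ satisfies:
\[
\scalar{b_E - b_\mu, \theta} \leq \int \abs{\scalar{x - b_\mu,\theta}} d\lambda_{K_E} \leq 8 \sqrt{n} \int \abs{\scalar{x-b_\mu,\theta}} d\mu \leq 16 M \sqrt{n} .
\]
Therefore $\abs{b-b_\mu}/\sqrt{n} \leq \abs{b-b_E}/\sqrt{n} + 16M$, and the first term of (\ref{eq:final}) absorbs the extra $16M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728, 2026.

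\bibitem{BW} F.~Barthe and P.~Wolff. Volume properties of high-dimensional Orlicz balls. arXiv:2106.01675, 2021.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

\bibitem{Bobkov} S.~G. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.}, 27:1903--1921, 1999.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux. Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields}, 107:383--400, 1997.

\bibitem{BJ} M.~Bonnefont and A.~Joulin. A note on the spectral gap for log-concave probability measures on convex bodies. arXiv:2302.05207, 2023.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{FLLL} E.~Fourni\'e, J.-M. Lasry, J.~Lebuchoux and P.-L. Lions. Applications of Malliavin calculus to Monte-Carlo methods in finance. II. \emph{Finance Stoch.}, 5:201--236, 2001.

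\bibitem{FMW} M.~Fradelizi, M.~Madiman and L.~Wang. Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}, pages 45--60. Birkh\"auser, 2016.

\bibitem{GM} M.~Gromov and V.~D. Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.}, 105:843--854, 1983.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.}, 13:541--559, 1995.

\bibitem{Klartag} B.~Klartag. A Berry--Esseen type inequality for convex bodies with an unconditional basis. \emph{Probab. Theory Related Fields}, 145:1--33, 2009.

\bibitem{KMHardy} A.~V. Kolesnikov and E.~Milman. Remarks on the KLS conjecture and Hardy-type inequalities. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116. Springer, 2014. arXiv:1405.0617.

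\bibitem{KM} A.~V. Kolesnikov and E.~Milman. The KLS isoperimetric conjecture for generalized Orlicz balls. \emph{Ann. Probab.}, 46:3578--3615, 2018. arXiv:1610.06336.

\bibitem{LW} R.~Lata{\l}a and J.~O. Wojtaszczyk. On the infimum convolution inequality. \emph{Studia Math.}, 189:147--187, 2008.

\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{MZ} D.~Mikulincer and I.~Zadik. A dimension-free bound for isoperimetry of unconditional log-concave measures. arXiv:2609.38295, 2026.

\bibitem{Milman09} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.}, 177:1--43, 2009.

\bibitem{MilmanKLS} E.~Milman. Presenting a simple proof of the KLS theorem via the moment map. arXiv:2612.30976, 2026.

\bibitem{Sodin} S.~Sodin. An isoperimetric inequality on the $\ell_p$ balls. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:362--373, 2008.

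\bibitem{SZ} Z.~Song and X.~Zhang. An $O(1)$ bound for the KLS constant. arXiv:2610.01447v2, 2026.

\end{thebibliography}

\end{document}
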